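\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Oin}{{\mathcal O}_{\mathrm{in}}}
\newcommand{\Oout}{{\mathcal O}_{\mathrm{out}}}
\newcommand{\Cf}{{\mathfrak C}}
\newcommand{\Gf}{{\mathfrak G}}
\newcommand{\Hf}{{\mathfrak H}}
\newcommand{\Vf}{{\mathfrak V}}
\newcommand{\Wf}{{\mathfrak W}}
\newcommand{\bc}{{\bm c}}
\newcommand{\bn}{{\bm n}}
\newcommand{\bx}{{\bm x}}
\newcommand{\by}{{\bm y}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Static charges and outer automorphisms of the universal algebra
of the electromagnetic field. An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
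\maketitle

\noindent \textbf{Abstract.}
An elementary proof is given of the theorem of Buchholz, Ciolli, Ruzzi
and Vasselli that gauge bridges between opposite static charges obey
Gauss' law and induce outer automorphisms of the universal C*-algebra
of the electromagnetic field. The charges are read off from Kirchhoff's
formula. Outerness then follows from the trivial representation of the
group defining the algebra, so no quantized field has to be constructed.
It is obtained for charge distributions of any compact extension.

\section{Introduction}

We give in this article a short proof of the main result of Buchholz,
Ciolli, Ruzzi and Vasselli in \cite{III}. That result concerns the
universal C*-algebra of the electromagnetic field \cite{I} and its
automorphisms describing a pair of static charges $\pm q$, joined by a
gauge bridge. It has two parts. First, these automorphisms shift the
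electric flux through a sphere by the enclosed charge. Second, they are
outer if $q \neq 0$, so no unitary built from the electromagnetic field
can create the bridge.

\medskip
In \cite{III} the first part is reduced to finding the values of a
solution of the wave equation on a double cone. They are shown to be
independent of a time smearing by partial integrations and Huygens'
principle; the smearing is then removed, and uniqueness in the Cauchy
problem is invoked. The second part is deduced from the existence of the
vacuum representation of the free field, in which the current vanishes.
The later article \cite{Gauss} states the initial reduction as a
covariant identity, which we adopt. For outerness it relies again on the
vacuum representation. It also observes that the automorphisms move
central elements in a Weyl algebra model of the field; this mechanism
goes back to the fixed time analysis in \cite{String} and is also used in
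\cite{Cones}.

\medskip
We keep the strategy of testing the automorphisms on the current, but
remove the auxiliary constructions from both parts. By Kirchhoff's
formula, the solution in question is given by spherical means, and on the
relevant spheres the function to be averaged is constant. This settles
the first part. For the second, any representation with vanishing current
will do. Since the universal algebra is a full group C*-algebra, it has
one for free: the representation sending every generator to the
number~$1$. Neither Weyl relations nor Fock space, nor the positivity of
a two-point function, are needed. Both tools are classical; only their
use in this proof is our contribution.

\medskip
The argument also yields a little more. Averaging an affine function
instead of a constant, one obtains the dipole moment of the pair. This
proves outerness without the assumption, made in \cite{III}, that the
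charges occupy sufficiently small regions.

\medskip
Sect.~2 collects the definitions, and Sect.~3 contains the theorem and
its entire proof. In Sect.~4 we recall, for completeness, how the
automorphisms are induced by operators in a larger algebra. Some comments
on the result follow in the conclusions.

\section{Universal algebra and gauge bridges}

The setting is that of \cite{I,III}. Points of Minkowski space are
written $x = (x_0,\bx)$, the metric has signature $(+,-,-,-)$, and
$\perp$ denotes spacelike separation. Let $\Dc_1$ and $\Dc_2$ be the
spaces of real, compactly supported test functions with values in the
vectors and the skew tensors, respectively, and let
$\Cc_1 \doteq \{ g \in \Dc_1 : \partial_\mu g^\mu = 0 \}$. Each
$f \in \Dc_2$ determines an element
$(\delta f)^\mu \doteq -2\partial_\nu f^{\mu\nu}$ of $\Cc_1$.

\medskip
Let $\Gf_0$ be the group with generators $V(a,g)$, where $a \in \RR$ and
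$g \in \Cc_1$, and relations
\begin{align}
& V(a_1,g)\,V(a_2,g) = V(a_1+a_2,g) \, , \label{r1} \\
& V(a_1,\delta f_1)\,V(a_2,\delta f_2)
  = V(1, a_1\delta f_1 + a_2 \delta f_2)
  && \text{if } \supp f_1 \perp \supp f_2 \, , \label{r2} \\
& \lfloor V(a_1,g_1), V(a_2,g_2) \rfloor \ \text{is central}
  && \text{if } \supp g_1 \perp \supp g_2 \, , \label{r3}
\end{align}
where $\lfloor X,Y \rfloor \doteq XYX^{-1}Y^{-1}$. The \emph{universal
algebra} $\Vf$ is the completion of the group *-algebra of $\Gf_0$ in
its maximal C*-norm. We need only the property which expresses this
definition:
\begin{itemize}
\item[(U)] Any family of unitaries in a unital C*-algebra which satisfies
\eqref{r1}--\eqref{r3} is the image of the family $V(a,g)$ under a unique
unital *-homomorphism defined on $\Vf$.
\end{itemize}

The exponentials of the electric current are the unitaries
$V(a,\delta d h)$, $h \in \Dc_1$, where $\delta d h \in \Cc_1$ is given by
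\begin{equation} \label{current}
(\delta d h)_\mu \doteq \partial_\mu \partial_\nu h^\nu - \square h_\mu \, .
\end{equation}
A unital representation of $\Vf$ on a non-zero Hilbert space is called
\emph{current-free} if it maps all of them to $1$.

\medskip
To describe a charge measurement, fix a point $c = (c_0,\bc)$ and numbers
$0 < \varepsilon < r$. Let $\tau$ be a real test function with support in
$[c_0-\varepsilon, c_0+\varepsilon]$ and integral $1$. Let $\chi$ be a
real test function on $\RR^3$ which equals $1$ for $|\bx-\bc| \leq r$ and
$0$ for $|\bx-\bc| \geq r+\varepsilon$. The local charge operator is the
current smeared with
\begin{equation}
h_c(x) \doteq \big( \tau(x_0)\chi(\bx), \bm 0 \big) \, .
\end{equation}
The components \eqref{current} of $\delta d h_c$ are
$(\tau \, \bm\nabla^2\chi, \, \dot\tau \, \bm\nabla\chi)$. They vanish
outside the shell $r \leq |\bx - \bc| \leq r + \varepsilon$, so the charge
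is measured as a flux. With this measurement we associate the open regions
\begin{equation} \label{regions}
\begin{split}
\Oin & \doteq \{ x : |\bx-\bc| + |x_0-c_0| < r-\varepsilon \} \, , \\
\Oout & \doteq \{ x : |\bx-\bc| - |x_0-c_0| > r+2\varepsilon \} \, .
\end{split}
\end{equation}
In the notation of \cite{III}, these are the double cone
$\mathcal O(c)$ and the spacelike complement of $\overline{\mathcal O}(c)$.

\medskip
Next, let $\Delta(x) = -(2\pi)^{-1} \operatorname{sgn}(x_0)\, \delta(x^2)$
be the massless Pauli-Jordan function. Written out, its convolution with
a test function $k$ is
\begin{equation} \label{kirchhoff}
(\Delta * k)(x) = \int \! ds \, (s-x_0) \int_{S^2} \! d\sigma(\bn) \,
k\big(s, \, \bx + (s-x_0)\bn \big) \, ,
\end{equation}
where $\sigma$ is the uniform probability measure on the unit sphere.
This function is smooth and satisfies $\square (\Delta * k) = 0$. Indeed,
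Kirchhoff's formula \cite[Sect.~2.4.1]{Evans} says that
$(t,\bx) \mapsto t \int d\sigma(\bn) \, v(\bx + t\bn)$ solves the wave
equation for any smooth $v$, and \eqref{kirchhoff} is a superposition of
time translates of such solutions.

\medskip \noindent
\textbf{Definition:} Let $q \in \RR$, let $c_1 \perp c_2$ be two points,
and let $\vartheta$ be a compactly supported probability measure on
$\RR^4$. A \emph{gauge bridge} for these data is a real, vector-valued,
compactly supported measure $m$ whose divergence
$\rho \doteq \partial_\mu m^\mu$ is
\begin{equation} \label{bridge}
\rho(x) = q \, \big( \vartheta(c_1-x) - \vartheta(c_2-x) \big) \, .
\end{equation}
Its \emph{pair creating map} is the real linear functional
\begin{equation} \label{phi}
\varphi_m(g) \doteq \int \! dx \, m^\mu(x) \, (\Delta * g_\mu)(x) \, ,
\quad g \in \Cc_1 \, .
\end{equation}

\medskip
We write measures as densities, but point charges are allowed. The two
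charges are supported in the sets $K_j \doteq c_j - \supp \vartheta$,
$j=1,2$. An example of a bridge is the straight string
$m^\mu(x) = q \, (c_2-c_1)^\mu \int_0^1 \! dt \,
\vartheta(t c_2 + (1-t) c_1 - x)$.

\section{Charges and outer automorphisms}

All the analysis that is required is contained in the following lemma.
Given a real affine function $\ell$ on $\RR^3$, we write $\ell h_c$ for
the test function $x \mapsto \ell(\bx) h_c(x)$.

\begin{lemma} \label{lemma}
Let $m$ be a gauge bridge with $\supp \rho \subset \Oin \cup \Oout$. Then
\begin{equation} \label{moment}
\varphi_m\big(\delta d (\ell h_c)\big)
= \int_{\Oin} \! dx \, \rho(x) \, \ell(\bx) \, .
\end{equation}
\end{lemma}

\begin{proof}
Put $k(x) \doteq \tau(x_0)\chi(\bx)\ell(\bx)$ and
$u \doteq -\partial_0 (\Delta * k)$. Convolution with $\Delta$ commutes
with derivatives and annihilates the second term in \eqref{current}.
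Hence $\Delta * (\delta d(\ell h_c))_\mu = -\partial_\mu u$, and
\[
\varphi_m\big(\delta d (\ell h_c)\big)
= - \int \! dx \, m^\mu(x) \, \partial_\mu u(x)
= \int \! dx \, \rho(x) \, u(x) \, .
\]
For $s \in \supp\tau$, the sphere in \eqref{kirchhoff} has center $\bx$
and radius at most $|x_0-c_0| + \varepsilon$. If $x \in \Oout$, it misses
the support of $\chi$, so $u = 0$ on $\Oout$. If $x \in \Oin$, it lies in
the ball where $\chi = 1$. The mean of an affine function over a sphere
is its value at the center, so
\[
(\Delta * k)(x) = \ell(\bx) \int \! ds \, (s-x_0) \, \tau(s) \, ,
\quad x \in \Oin \, .
\]
As $\tau$ has integral $1$, this gives $u(x) = \ell(\bx)$ on $\Oin$.
\end{proof}

We can now state and prove the theorem.

\begin{theorem} \label{theorem}
For any gauge bridge $m$ there is a unique automorphism $\beta_m$ of
$\Vf$ such that $\beta_m(V(a,g)) = e^{ia\varphi_m(g)} \, V(a,g)$ for all
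$a \in \RR$, $g \in \Cc_1$. It has the following properties.
\begin{itemize}
\item[(i)] (Gauss' law) Its action on the exponentials $V(a,\delta d h_c)$
of the local charge operators is given by
\begin{equation} \label{gauss}
\varphi_m(\delta d h_c) =
\begin{cases}
q & \text{if } \ K_1 \subset \Oin \, , \ K_2 \subset \Oout \, , \\
-q & \text{if } \ K_2 \subset \Oin \, , \ K_1 \subset \Oout \, , \\
0 & \text{if } \ K_1 \cup K_2 \subset \Oin \ \text{ or } \
    K_1 \cup K_2 \subset \Oout \, .
\end{cases}
\end{equation}
\item[(ii)] If $q \neq 0$, then $\beta_m$ is outer. Moreover, it is not
unitarily implemented in any current-free representation.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\varphi : \Cc_1 \to \RR$ be linear. The unitaries
$e^{ia\varphi(g)} V(a,g)$ satisfy \eqref{r1} and \eqref{r2} by linearity,
and \eqref{r3} because phases cancel in commutators. By (U) they define a
unique endomorphism $\beta_\varphi$ of $\Vf$, which has the inverse
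$\beta_{-\varphi}$. We put $\beta_m \doteq \beta_{\varphi_m}$.

\medskip
(i) Take $\ell = 1$ in the lemma.

\medskip
(ii) Choose $r$ so large that $K_1 \cup K_2 \subset \Oin$, and take
$\ell(\bx) \doteq (\bc_1-\bc_2) \cdot \bx$, where $\bc_j$ is the spatial
part of $c_j$. For $g \doteq \delta d (\ell h_c)$ the lemma gives
\[
\varphi_m(g)
= q \int \! dy \, \vartheta(y) \,
  \big( \ell(\bc_1-\by) - \ell(\bc_2-\by) \big)
= q \, |\bc_1-\bc_2|^2 \, .
\]
This is not zero, since $c_1 \perp c_2$. Thus, for a suitable $a$, the
exponential $X \doteq V(a,g)$ of the current satisfies $\beta_m(X) = -X$.
If $\Pi$ is a current-free representation and $U$ is any unitary on its
Hilbert space, then
\[
\Pi(\beta_m(X)) = -1 \neq 1 = U \, \Pi(X) \, U^* \, ,
\]
so $\beta_m$ is not implemented in $\Pi$. An inner automorphism is
implemented in every representation, so it remains to exhibit one that is
current-free. The relations \eqref{r1}--\eqref{r3} hold if every generator
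is replaced by $1 \in \CC$. By (U),
\begin{equation} \label{trivial}
\Pi_1(V(a,g)) \doteq 1 \, , \quad a \in \RR \, , \ g \in \Cc_1 \, ,
\end{equation}
defines such a representation.
\end{proof}

The regions \eqref{regions} are open. So the conditions on $K_1, K_2$ in
\eqref{gauss} hold whenever they hold for the points $c_1, c_2$ and
$\vartheta$ is supported sufficiently close to $0$. Part (i) therefore
contains Lemma~2.1 and relation (2.17) of \cite{III}. Part (ii) applies
in particular to the free vacuum representation considered there, and it
holds even if $K_1$ and $K_2$ overlap.

\medskip
As in \cite{III}, outerness depends only on the action on the current. If
an automorphism $\beta$ multiplies some $V(a,\delta d h)$ by a phase
different from $1$, then $\Pi_1 \circ \beta \neq \Pi_1$. Inner
automorphisms, and also their pointwise limits, leave the one-dimensional
representation $\Pi_1$ fixed. So $\beta$ is neither inner nor such a limit.

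\section{Extension of the algebra}

The theorem is phrased in \cite{III} also in terms of operators inducing
$\beta_m$. We recall the construction of these operators from
\cite[Sect.~3]{III}, using the language of crossed products.

\medskip
Let $M$ be the real linear span of the gauge bridges. Formula \eqref{phi}
defines $\varphi_m$, and hence $\beta_m$, for all $m \in M$, and
$\beta_{m_1}\beta_{m_2} = \beta_{m_1+m_2}$. Let $\Hf_0$ be the group with
generators $W(m)$, $m \in M$, and relations $W(m_1)W(m_2) = W(m_1+m_2)$
whenever $m_1, m_2$ are linearly dependent or have spacelike separated
supports. Then $W(m) \mapsto \beta_m$ is an action of the discrete group
$\Hf_0$ on $\Vf$. The full crossed product of a unital C*-algebra by a
discrete group contains that algebra, contains a unitary representation of
the group implementing the action, and is universal for such covariant
pairs \cite[Sect.~4.1]{BrOz}. In $\Wf \doteq \Vf \rtimes \Hf_0$ we
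therefore have
\begin{equation}
W(m) \, Y \, W(m)^* = \beta_m(Y) \, , \quad Y \in \Vf \, .
\end{equation}

The static matter is described by the group C*-algebra $\Cf$ of the
discrete additive group of compactly supported signed measures $\rho$,
with generating unitaries $\psi(\rho)$. For a real test function $w$, the
gauge transformation $\gamma_w$ fixes $\Vf$ pointwise and acts by
\begin{equation}
\gamma_w(W(m)) \doteq e^{i \int dx \, m^\mu \partial_\mu w} \, W(m) \, ,
\qquad
\gamma_w(\psi(\rho)) \doteq e^{i \int dx \, \rho \, w} \, \psi(\rho) \, .
\end{equation}
The exponents are linear in $m$ and $\rho$, so by universality these
formulas define automorphisms of $\Wf$ and $\Cf$, and hence of
$\Wf \otimes \Cf$. The two phases cancel if $\rho = \partial_\mu m^\mu$.
Thus $W(m) \otimes \psi(\partial_\mu m^\mu)$ is a gauge invariant unitary
which induces $\beta_m$ on $\Vf \otimes 1$. By Theorem~\ref{theorem}, no
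unitary in $\Vf$ can take its place if $m$ is a bridge with $q \neq 0$.

\section{Conclusions}

The theorem of \cite{III} has been derived from two elementary facts: the
spherical mean of an affine function is its value at the center, and every
group has a trivial representation. The Gupta-Bleuler representations and
their energetic properties, which illustrate the theorem in
\cite[Sect.~4]{III} and are studied further in \cite{Gauss,Cones}, played
no role and have not been treated here.

\medskip
The proof also shows where the charges enter. Since
$\Pi_1 \circ \beta_\varphi \neq \Pi_1$ for every linear $\varphi \neq 0$,
all non-trivial shifts $\beta_\varphi$ of the field are outer on $\Vf$,
whether or not they carry charges. What is special about the bridges is
that they move the current. This is the content of Lemma~\ref{lemma}, and
it is the reason why they cannot be implemented in any current-free
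representation.

\medskip
Finally, we comment on the identity
$\varphi_m(\delta d h) = - \int dx \, \rho \, (\Delta * \partial_\nu h^\nu)$,
a special case of which opens the proof of the lemma. It is equation
(3.15) of \cite{Gauss}, up to sign conventions, and the functional is said
there to be non-trivial whenever $\rho \neq 0$. In that generality a
qualification is needed: for $m_\mu = \partial_\mu w$ with a test function
$w \neq 0$ one has $\rho = \square w \neq 0$, but $\varphi_m = 0$. So some
evaluation of the functional is necessary. For pairs of spacelike
separated charges, the dipole moment supplies it.

\end{document}
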